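\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gcox}{\gamma_{\mathrm{Cox}}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
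\newcommand{\Proj}{\operatorname{Proj}}

\title[Cox complexity and the Mukai conjecture via one valuation]{The maximum Cox complexity and the Mukai conjecture via one valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pearson proved that an ambiently smooth Fano variety \(X\) satisfies
\[
\dim(X)+\rho(X)-i(X)\rho(X)\ge\gcox(X)\ge0,
\]
and that the left-hand side vanishes only for powers of projective spaces. Here \(\gcox\) is the maximum Cox complexity, which he showed to be zero for toric varieties and at least one for all other varieties of Fano type.

We give a short proof of both results in characteristic zero. The linear program defining \(\gcox(X)\) is bounded by a separating hyperplane argument, and the inequality this requires is read off from the pole order of one differential form along one divisor. The statement about toric varieties extends, with the same proof, to varieties of Calabi--Yau type with finitely generated Cox ring.
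\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In 1988 Mukai predicted that a Fano manifold of given dimension cannot have both large Picard number and large index. Let \(X\) be a Fano variety with \(K_X\) Cartier, let \(\rho(X)=\rk\Pic(X)\), and let \(i(X)\) be the largest integer dividing \([-K_X]\) in \(\Pic(X)\). The \emph{Mukai complexity} of \(X\) is
\[
\mu(X)=\dim(X)+\rho(X)-i(X)\rho(X).
\]

\begin{conjecture}[The Mukai conjecture \cite{Mukai}]
Every smooth Fano variety \(X\) has \(\mu(X)\ge0\), and equality holds exactly when \(X\cong(\PP^{i(X)-1})^{\rho(X)}\).
\end{conjecture}

Casagrande settled the toric case \cite{Casagrande}. Gagliardi, Hofscheier and Pearson settled the spherical case by bounding \(\mu(X)\) from below by the absolute complexity \cite{GHP}, which is non-negative by a theorem of Brown, McKernan, Svaldi and Zong \cite{BMSZ}. Pearson \cite{Pearson} then found a bound of the same shape which needs no group action. It involves the following invariant.

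\begin{definition}[Maximum Cox complexity {\cite[Definition~1.5]{Pearson}}]\label{def:cox}
Let \(X\) be a normal projective variety whose class group and Cox ring are finitely generated. Let \(D_1,\dots,D_m\) be the divisors of a minimal system of homogeneous generators of the Cox ring. Then
\[
\gcox(X)=\max\Bigl\{\dim(X)+\rk\Cl(X)-\sum_{j=1}^m a_j\Bigm| -K_X\sim_\QQ\sum_{j=1}^m a_jD_j,\ 0\le a_j\le1\Bigr\}.
\]
\end{definition}

A normal projective variety \(X\) is of \emph{Calabi--Yau type} if \((X,\Delta)\) is log canonical and \(K_X+\Delta\sim_\QQ0\) for some effective \(\QQ\)-divisor \(\Delta\). A variety of Fano type is of Calabi--Yau type by Bertini's theorem, and its class group and Cox ring are finitely generated \cite{BCHM}. For such varieties the next result is \cite[Theorem~1.7]{Pearson}. Part of its content is that the set in Definition~\ref{def:cox} is non-empty.

\begin{theorem}\label{toricness}
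Let \(X\) be of Fano type or, more generally, of Calabi--Yau type with finitely generated class group and Cox ring. Then \(\gcox(X)\) is a rational number. It equals \(0\) if \(X\) is toric, and it is at least \(1\) otherwise.
\end{theorem}

The generators of the Cox ring and the class \([-K_X]\) embed a klt Fano variety \(X\) in a projective toric variety \(Z\); see Section~\ref{ambient}. Following \cite[Definition~1.8]{Pearson}, we call \(X\) \emph{ambiently smooth} if \(Z\) is smooth. Such an \(X\) is locally factorial, but may be singular. The purpose of this paper is to give a simple proof of Pearson's main theorem.

\begin{theorem}[{\cite[Theorem~1.10]{Pearson}}]\label{main}
Every ambiently smooth Fano variety \(X\) satisfies
\[
\mu(X)\ge\gcox(X)\ge0.
\]
Moreover, \(\mu(X)=0\) if and only if \(X\cong(\PP^{i(X)-1})^{\rho(X)}\).
\end{theorem}

The argument runs as follows. Put \(N=\dim(X)+\rk\Cl(X)\). The difficulty is to write \(-K_X\), for non-toric \(X\), as a boundary supported on the \(D_j\) with coefficient sum at most \(N-1\). We do not construct this boundary. Instead we show in Theorem~\ref{low sum} that no linear form separates \([-K_X]\) from the sums of at most \(N-1\) of the classes \([D_j]\). A linear form assigns weights to the generators of the Cox ring. After truncating these weights from below, we use them to degenerate the Cox ring, and we take a component of the special fibre. The inequality we need follows because a logarithmic form has at most a simple pole along this component. Theorem~\ref{toricness} is then immediate. Propositions~\ref{inequality} and~\ref{equality} deduce Theorem~\ref{main} by inspecting the vertices of a polytope.

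\subsection{Further context and connections}

\subsubsection{Other proofs}
The proof in \cite{Pearson} starts from the theorem that the Cox ring of a Fano-type variety is Gorenstein and klt. It reduces this ring and its canonical module modulo \(p\), and then uses the strong \(F\)-regularity of the reduction, duality for Frobenius, and a bound on \(F\)-pure thresholds. The equality case is deduced from \cite{Casagrande}.

A second route to Theorem~\ref{toricness} for Fano-type varieties, anticipated in \cite[Remark~1.11]{Pearson}, is to find a \emph{log canonical} anticanonical boundary supported on the \(D_j\) and to apply the main theorem of \cite{BMSZ}. Moraga obtains such a boundary in \cite[Lemmas~4.2--4.4]{Moraga}, using the singularities of the Cox ring, the summation formula for multiplier ideals and an anticanonical minimal model program. Finally, the preprint \cite{OpenAI} claims the generalised Mukai conjecture by Gromov--Witten theory. Its statement concerns smooth varieties and does not involve \(\gcox\).

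None of these results is used here. Apart from finite generation, which is needed to state the theorems, we use only the basic properties of Cox rings and toric varieties recalled in Section~\ref{background}, and a log resolution of \((X,\Delta)\).

\subsubsection{Sources of the ideas}
Detecting toric varieties at the vertex of the Cox ring is the strategy of \cite{BMSZ} and \cite{Pearson}. Lemma~\ref{volume form} is a version of two known facts: the canonical module of a Cox ring is free \cite{HK}, and Cox rings in the Calabi--Yau type case are log canonical \cite{Brown,KO} (see also \cite{GOST}). We prove it directly. The Jacobians in Lemma~\ref{jacobian} define the Nash subscheme of \cite{EM}, and the valuation in Theorem~\ref{low sum} comes from the construction of Rees \cite{Rees}. Propositions~\ref{vertices} and~\ref{inequality} shorten the averaging argument of \cite[Propositions~3.2 and~3.3]{Pearson}, which goes back to \cite{Casagrande}. Proposition~\ref{equality} is close in spirit to Proof~(B) of \cite[Proposition~3.4]{Pearson}, and to the theorem of Kaibel and Wolff that simple \(0/1\)-polytopes are products of simplices \cite{KW}.

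\medskip
All varieties are complex, and \(n=\dim(X)\ge1\). We write \(\dlog x=dx/x\).

\section{Background}\label{background}

We first fix notation for the Cox ring, then record what we need from ambient smoothness, and finally prove two lemmas on differential forms.

\subsection{The Cox ring}\label{cox ring}
Let \(X\) be a normal projective variety such that \(K=\Cl(X)\) and the Cox ring \(R=\bigoplus_{w\in K}R_w\) are finitely generated. Put
\[
\rho=\rk K,\qquad N=n+\rho,\qquad L=[-K_X]\in K.
\]
We use the following facts from \cite[Sections~1.5 and~1.6]{ADHL}. The ring \(R\) is a normal domain of dimension \(N\), with \(R_0=\CC\). There is a smooth open set \(U\subseteq\Spec R\), whose complement has codimension at least two, and an \'etale-locally trivial principal bundle
\[
q\colon U\to X_{\mathrm{reg}}
\]
under the group \(G=\Spec\CC[K]\). For each Weil divisor \(D\) on \(X\), the divisor \(q^*D\) is the divisor of a homogeneous rational function of degree \([D]\). We let \(F\) be the fraction field of \(R\), and we omit \(q^*\) when pulling back functions and forms.

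Let \(f_1,\dots,f_m\) be a minimal system of homogeneous generators of \(R\). Put \(w_j=\deg f_j=[D_j]\) and \(\mm=(f_1,\dots,f_m)\). The degree with respect to an ample Cartier divisor \(A\) is a homomorphism
\[
\delta\colon K\to\ZZ\quad\text{with}\quad\delta(w_j)>0\text{ for all }j.
\]
Thus \(R\) is positively graded, and minimality says that the \(f_j\) form a basis of \(\mm/\mm^2\).

We have \(m\ge N\), with equality if and only if \(X\) is toric. Indeed, if \(m=N\) then \(R\) is a polynomial ring, and \(X=\Proj\bigoplus_{k\ge0}R_{k[A]}\) is toric because this algebra is spanned by monomials. Conversely, the Cox ring of a projective toric variety is a polynomial ring with one variable for each invariant prime divisor \cite{Cox}. The sum of these divisors is anticanonical, so
\begin{equation}\label{toric canonical}
m=N\quad\text{and}\quad L=w_1+\dots+w_m\qquad\text{if \(X\) is toric.}
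\end{equation}

\subsection{Ambiently smooth Fano varieties}\label{ambient}
Let \(X\) be a klt Fano variety. Its canonical ambient toric variety \(Z\) is the GIT quotient of \(\CC^m\) by \(G\), where \(G\) acts with weights \(w_1,\dots,w_m\) and the linearisation is \(L\); see \cite[Section~3.2.5]{ADHL} and \cite[Section~2.1]{Pearson}. Restriction to \(X\subseteq Z\) identifies \(\Cl(Z)\) with \(K\), and the invariant prime divisors \(T_j\) of \(Z\) have classes \(w_j\).

The invariant affine charts of \(Z\) are the sets \(Z\setminus\bigcup_{j\in J}T_j\), where \(J\) is such that \(L\) is a positive combination of \((w_j)_{j\in J}\) in \(K_\QQ\). This chart has class group \(K/\langle w_j\mid j\in J\rangle\), and a smooth affine toric variety has trivial class group. So if \(X\) is ambiently smooth, then
\begin{equation}\label{smooth}
L\in\sum_{j\in J}\QQ_{>0}\,w_j\quad\Longrightarrow\quad (w_j)_{j\in J}\text{ generates }K.
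\end{equation}
In this case every class in \(K\) is the restriction of a Cartier class on \(Z\). Hence \(\Pic(X)=K\) and \(\rho(X)=\rho\).

\subsection{Differential forms on the Cox ring}
We return to the setting of Section~\ref{cox ring} and assume that \(X\) is of Calabi--Yau type. The next lemma is the only place where this hypothesis enters.

\begin{lemma}\label{volume form}
There are a nowhere vanishing regular \(N\)-form \(\Omega\) on \(U\), an integer \(r\ge1\) and an element \(0\ne s\in R_{rL}\) with the following property. For every valuation \(v\colon F^\times\to\QQ\) trivial on \(\CC^\times\), there are \(u,x_1,\dots,x_N\in F^\times\) such that
\[
\Omega^{\otimes r}=us\,(\dlog x_1\wedge\dots\wedge\dlog x_N)^{\otimes r}\qquad\text{and}\qquad v(u)\ge0.
\]
\end{lemma}

\begin{proof}
Write \(K_X=\divv(\omega)\) for a rational \(n\)-form \(\omega\) on \(X\). Choose \(\Delta\ge0\) with \((X,\Delta)\) log canonical and \(r(K_X+\Delta)=\divv(\varphi)\) for some \(r\ge1\) and \(\varphi\in\CC(X)^\times\). Let \(h\in F\) be homogeneous of degree \(-L\) with divisor \(q^*K_X\). Let \(x_{n+1},\dots,x_N\in F^\times\) be homogeneous elements whose degrees form a basis of \(K_\QQ\). Set
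\[
\Omega=h^{-1}\,\omega\wedge\dlog x_{n+1}\wedge\dots\wedge\dlog x_N,\qquad s=\varphi h^{-r}.
\]
In a local trivialisation of \(q\), each of \(x_{n+1},\dots,x_N\) is a rational function on the base times a character of \(G\). So \(h\Omega\) is the wedge of \(\omega\) with a non-zero invariant volume form on \(G\), and has divisor \(q^*K_X\). Thus \(\Omega\) has no zeros or poles on \(U\). The function \(s\) has degree \(rL\) and divisor \(q^*(r\Delta)\ge0\), so \(s\in R_{rL}\) by normality.

Let \(X'\to X\) be a log resolution of \((X,\Delta)\). By the definition of log canonicity, \(\omega^{\otimes r}/\varphi\) has poles of order at most \(r\) on \(X'\), and they lie on a simple normal crossing divisor. As \(X'\) is proper, \(v|_{\CC(X)}\) has a centre on \(X'\). At a closed point of this centre, choose local coordinates \(x_1,\dots,x_n\) such that the poles lie in \(\{x_1\cdots x_n=0\}\). Then
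\[
\omega^{\otimes r}/\varphi=u\,(\dlog x_1\wedge\dots\wedge\dlog x_n)^{\otimes r}
\]
with \(u\) regular at that point, so \(v(u)\ge0\). Substituting this into \(\Omega^{\otimes r}\) gives the formula.
\end{proof}

For a subset \(B\subseteq\{1,\dots,m\}\) of size \(N\), define the Jacobian \(g_B\) by
\[
\bigwedge_{j\in B}df_j=g_B\,\Omega.
\]
It is regular on \(U\), and hence lies in \(R\).

\begin{lemma}\label{jacobian}
If \(X\) is not toric, then \(g_B\in\mm\) for every \(B\).
\end{lemma}

\begin{proof}
Since \(m>N\), there is a set \(C\supset B\) of \(N+1\) indices. The \((N+1)\)-form \(\bigwedge_{j\in C}df_j\) on \(U\) is zero. Contracting it with the Euler vector field of the grading \(\delta\) gives
\[
\sum_{j\in C}\pm\,\delta(w_j)\,g_{C\setminus\{j\}}\,f_j=0.
\]
The \(f_j\) are linearly independent modulo \(\mm^2\) and \(\delta(w_j)\neq0\), so every \(g_{C\setminus\{j\}}\) lies in \(\mm\).
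\end{proof}

\section{The Mukai conjecture}\label{proof section}

We start with the existence of an anticanonical boundary with small coefficient sum. It takes the place of \cite[Theorem~3.1]{Pearson}. That statement also makes the coefficients strictly positive, which we shall not need.

\begin{theorem}\label{low sum}
Let \(X\) be as in Theorem~\ref{toricness}, and suppose that \(X\) is not toric. Then there are rational numbers \(0\le a_j\le1\) with
\[
-K_X\sim_\QQ\sum_{j=1}^m a_jD_j\qquad\text{and}\qquad\sum_{j=1}^m a_j\le N-1.
\]
\end{theorem}

\begin{proof}
It suffices to show that \(L\) lies in the convex hull in \(K_\QQ\) of the sums \(\sum_{j\in I}w_j\) with \(|I|\le N-1\), the empty sum included. Let \(\lambda\colon K\to\ZZ\) be any homomorphism, and order the generators so that \(\lambda(w_1)\ge\dots\ge\lambda(w_m)\). By the separating hyperplane theorem, it is enough to prove that
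\begin{equation}\label{goal}
\lambda(L)\le\sum_{j=1}^{N-1}\max\{\lambda(w_j),0\}.
\end{equation}
Put \(c_j=\max\{\lambda(w_j),\lambda(w_N),0\}\). Then \(c_1\ge\dots\ge c_N=\dots=c_m\ge0\), and the right-hand side of \eqref{goal} is \(c_1+\dots+c_{N-1}\).

\smallskip
\emph{The valuation.} Let \(t\) be a new variable, put \(y_j=t^{-c_j}f_j\), and consider the \((N+1)\)-dimensional domain
\[
S=\CC[t,y_1,\dots,y_m]\subseteq R[t^{\pm1}],
\]
whose fraction field is \(F(t)\). Reduction modulo \(\mm\) maps \(S\) to \(\CC[t]\), so \(t\) is not a unit of \(S\). Hence \(t\) vanishes along some prime divisor \(E\) on the normalisation of \(\Spec S\). Put \(v=\ord_E/\ord_E(t)\). Since \(y_j\) is regular, \(v(f_j)\ge c_j\) for all \(j\).

Take \(\Omega\), \(r\) and \(s\) from Lemma~\ref{volume form}. The element \(s\) is a linear combination of monomials of degree \(rL\) in the \(f_j\), and \(v(f_j)\ge\lambda(w_j)\). By Lemma~\ref{jacobian}, each \(g_B\) is a linear combination of non-constant monomials in the \(f_j\), and \(v(f_j)\ge c_N\ge0\). Therefore
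\begin{equation}\label{lower}
v(s)\ge r\lambda(L)\qquad\text{and}\qquad v(g_B)\ge c_N\quad\text{for every }B.
\end{equation}

\smallskip
\emph{The pole order.} The map \((y_1,\dots,y_m)\colon E\to\CC^m\) is finite and \(\dim E=N\). So there is a set \(B\) of \(N\) indices such that the functions \(y_j|_E\) with \(j\in B\) are algebraically independent. Put \(c=\sum_{j\in B}c_j\), and consider
\[
\eta=\Bigl(\bigwedge_{j\in B}dy_j\Bigr)\wedge\dlog t=t^{-c}g_B\,\Omega\wedge\dlog t.
\]
This form has a pole of order exactly one along \(E\), since its residue \(\pm\ord_E(t)\bigwedge_{j\in B}d(y_j|_E)\) is non-zero. On the other hand, Lemma~\ref{volume form} applied to \(v|_F\) gives
\[
\eta^{\otimes r}=t^{-rc}g_B^r\,us\,(\dlog x_1\wedge\dots\wedge\dlog x_N\wedge\dlog t)^{\otimes r},\qquad v(u)\ge0.
\]
A wedge of logarithmic differentials has at most a simple pole along \(E\). Indeed, at the generic point of \(E\) each factor is a regular form plus an integer multiple of \(\dlog z\), where \(z\) is a uniformiser. Comparing pole orders, we obtain \(v(t^{-rc}g_B^r\,us)\le0\). Together with \eqref{lower}, this gives
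\[
\lambda(L)+c_N\le\tfrac1r\,v(s)+v(g_B)\le c\le c_1+\dots+c_N,
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toricness}]
If \(X\) is not toric, then \(\gcox(X)\ge1\) by Theorem~\ref{low sum}, and \(\gcox(X)\) is rational because it is the value of a rational linear program. If \(X\) is toric, then by \eqref{toric canonical} the conditions in Definition~\ref{def:cox} read \(\sum_j(1-a_j)w_j=0\) in \(K_\QQ\) and \(0\le a_j\le1\). Applying \(\delta\) shows that the only solution is \(a_1=\dots=a_m=1\). Hence \(\gcox(X)=N-m=0\).
\end{proof}

For the rest of the paper \(X\) is an ambiently smooth Fano variety. Write \(i=i(X)\) and \(L=iH\) with \(H\in K\), and put
\[
P=\Bigl\{p\in\QQ_{\ge0}^m\Bigm|\sum_{j=1}^m p_jw_j=H\text{ in }K_\QQ\Bigr\}.
\]
This is a polytope, since \(\delta(w_j)>0\) for all \(j\).

\begin{proposition}\label{vertices}
Let \(p\) be a vertex of \(P\), with support \(J\). Then \((w_j)_{j\in J}\) is a \(\ZZ\)-basis of \(K\). In particular \(p\) has exactly \(\rho\) non-zero coordinates, and they are positive integers.
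\end{proposition}

\begin{proof}
A linear relation among \((w_j)_{j\in J}\) would allow us to move \(p\) in two opposite directions within \(P\). So these classes are linearly independent, and they generate \(K\) by \eqref{smooth}. The \(p_j\) with \(j\in J\) are the coordinates of \(H\) in this basis.
\end{proof}

\begin{proposition}\label{inequality}
We have \(\mu(X)\ge\gcox(X)\ge0\).
\end{proposition}

\begin{proof}
By Proposition~\ref{vertices}, the coordinate sum is at least \(\rho\) at every vertex of \(P\), and hence on all of \(P\). If \(a=(a_1,\dots,a_m)\) is as in Definition~\ref{def:cox}, then \(a/i\in P\). So \(N-\sum_ja_j\le N-i\rho=\mu(X)\). The second inequality is part of Theorem~\ref{toricness}.
\end{proof}

It remains to treat the case of equality.

\begin{proposition}\label{equality}
If \(\mu(X)=0\), then \(X\cong(\PP^{i-1})^\rho\).
\end{proposition}

\begin{proof}
By Proposition~\ref{inequality} and Theorem~\ref{toricness}, \(X\) is toric. So \(R\) is a polynomial ring in \(m=N=i\rho\) variables, and \(\sum_jw_j=iH\) by \eqref{toric canonical}. The point \((1/i,\dots,1/i)\in P\) has positive coordinates, and its coordinate sum takes the least possible value \(\rho\). Perturbing it in both directions, we see that the coefficients of any linear relation among the \(w_j\) add up to zero. Thus the coordinate sum equals \(\rho\) on all of \(P\). By Proposition~\ref{vertices}, every vertex of \(P\) then lies in \(\{0,1\}^m\).

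Fix a vertex with support \(J\), so that \(H=\sum_{j\in J}w_j\). For \(k\notin J\), write \(w_k=\sum_{j\in J}b_jw_j\); by the above, \(\sum_{j\in J}b_j=1\). The points of \(P\) supported in \(J\cup\{k\}\) form an edge, given by
\[
p_k=\varepsilon,\qquad p_j=1-\varepsilon b_j\quad(j\in J),\qquad 0\le\varepsilon\le1/\max_jb_j.
\]
Its second endpoint lies in \(\{0,1\}^m\), so there \(\varepsilon=1\), and all \(b_j\) lie in \(\{0,1\}\). Hence \(w_k=w_j\) for some \(j\in J\).

The identity \(\sum_{k=1}^mw_k=i\sum_{j\in J}w_j\) now shows that each of the \(\rho\) basis vectors \(w_j\) is the degree of exactly \(i\) variables. Since \(H\) is ample, \(X=\Proj\bigoplus_{k\ge0}R_{kH}\), and this is the Segre product of \(\rho\) copies of \(\PP^{i-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If \(X\cong(\PP^{i-1})^\rho\), then \(n=(i-1)\rho\) and so \(\mu(X)=0\). The remaining assertions are Propositions~\ref{inequality} and~\ref{equality}.
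\end{proof}

\end{document}
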